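\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{The Harary-Sachs Theorem for Hypergraphs\\ via Linear Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Clark and Cooper's formula for the coefficients of the characteristic polynomial of a uniform hypergraph. Modulo any power of a parameter, and up to powers of the variables, the eigenvalue equations split into linear factors. This reduces the formula to the expansion of an ordinary determinant, and no trace formula for tensors is needed.
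\end{abstract}

\section{Introduction}

Harary \cite{Har} and Sachs \cite{Sac} found that the characteristic polynomial of a graph can be read off from its packings by edges and cycles.

\begin{theorem}
(\cite{Har}, \cite{Sac}) For a simple graph on $n$ vertices, the coefficient of $\lambda^{n-d}$ in the characteristic polynomial is $\sum_H(-1)^{c(H)}2^{z(H)}$. Here $H$ runs over the $d$-vertex subgraphs in which every component is an edge or a cycle, $c(H)$ counts components, and $z(H)$ counts cycles.
\end{theorem}

Clark and Cooper \cite{Cla} extended this to every simple $k$-uniform hypergraph, or \emph{$k$-graph}, $\cH$ on $n$ vertices. They showed that the codegree-$d$ coefficient of its characteristic polynomial is
\[
\phi_d(\cH)=\sum_H\bigl(-(k-1)^n\bigr)^{c(H)}C_H\,(\#H\subseteq\cH),
\]
where $H$ runs over the $k$-uniform multi-hypergraphs with $d$ edges and all degrees divisible by $k$, the constant $C_H$ is a weighted count of arborescences, and $(\#H\subseteq\cH)$ counts placements of $H$ in $\cH$. Our purpose is to give a simpler proof of this result, which is stated in full as Theorem \ref{T:main}.

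The coefficients of codegree at most $k+1$ were first described by Cooper and Dutle \cite{Coo}. They used the trace formula of Morozov and Shakirov \cite{Mor}, which expands the logarithm of a resultant by applying differential operators to traces of powers of an auxiliary matrix. Shao, Qi and Hu \cite{Sha} interpreted that formula in terms of digraphs. The proof in \cite{Cla} also takes the trace formula as given. It determines which operators contribute, evaluates them by the BEST theorem, and assembles the results with Schur polynomials. Applications and reformulations appear in \cite{App,Guo,Oku}. In a second paper \cite{Con}, Morozov and Shakirov expand the same logarithm in Laplacian minors, using the Poisson product formula and multidimensional residues.

The proof below needs neither of these expansions. Its inputs are the BEST theorem, the identity $\log\det=\tr\log$ for matrices, and the theorem that defines the resultant, which we now recall. A \emph{form} is a homogeneous polynomial in $x_1,\dots,x_n$.

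\begin{theorem}
\label{T:res}
(The resultant; \cite[Chapter 13]{Gel}, \cite[Chapter 3]{Cox}) Given positive integers $d_1,\dots,d_n$, exactly one integer polynomial $\Res$ in the coefficients of forms $F_1,\dots,F_n$ of these degrees is irreducible over $\C$, vanishes precisely when the $F_i$ share a zero in $\C^n\setminus\{0\}$, and takes the value $1$ at $(x_1^{d_1},\dots,x_n^{d_n})$. It is homogeneous of degree $\prod_{j\ne i}d_j$ in the coefficients of $F_i$.
\end{theorem}

Throughout, $k\ge2$ and $\cH$ is a $k$-graph on $[n]$. Put
\[
f_v=\sum_{e\in E(\cH):\,v\in e}\ \prod_{u\in e\setminus\{v\}}x_u .
\]
The \emph{characteristic polynomial} of $\cH$, that is, of its normalized adjacency hypermatrix \cite{Qi,Coo}, is the resultant of the $n$ forms $\lambda x_v^{k-1}-f_v$. Its degree is $T=n(k-1)^{n-1}$, and $\phi_d(\cH)$ denotes its coefficient of $\lambda^{T-d}$, which is zero for $d>T$. By homogeneity,
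\begin{equation}
\label{E:char}
\sum_{d\ge0}\phi_d(\cH)z^d=\Res\bigl(x_1^{k-1}-zf_1,\dots,x_n^{k-1}-zf_n\bigr).
\end{equation}

We shall write down an identity for $\log\Res$ in which both sides turn products of forms into sums. It is then enough to check it for linear forms, provided that every form can be approximated by a product of linear ones. The identity itself amounts, through the Matrix Tree Theorem, to the expansion in \cite{Con}. To the best of our recollection, multiplicativity and the linear case also underlie the derivation in \cite{Mor}, and we do not claim that idea. The approximation rests on a device of Shpilka \cite{Shp} from circuit complexity, which Kumar \cite{Kum} used to approximate polynomials by sums of products of affine forms. Our contribution is to combine these into a short and complete proof.

Section 2 treats linear forms, and Section 3 passes to forms of any degree. In Section 4 we specialize to \eqref{E:char} and obtain the theorem.

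\section{The weight of a tuple of polynomials}

Our digraphs have no loops or isolated vertices, and parallel arcs are distinguishable. A digraph is \emph{Eulerian} if it is nonempty and connected and $\deg^+(v)=\deg^-(v)$ at every vertex. An \emph{Euler tour} is a closed walk using each arc exactly once, and an \emph{Euler circuit} is an Euler tour up to rotation.

\begin{theorem}
\label{T:BEST}
(BEST theorem, \cite{Aar}) In an Eulerian digraph $D$, the number $\tau_D$ of spanning arborescences with a given root does not depend on the root, and there are $\tau_D\prod_{v\in V(D)}(\deg^-(v)-1)!$ Euler circuits.
\end{theorem}

Let $B_u$ be the ring of complex polynomials in the variables $x_v$ with $v\ne u$.

\begin{definition}
The \emph{weight} of a digraph $D$ is
\[
w(D)=\frac{\tau_D}{\prod_{v\in V(D)}\deg^-(v)}
\]
if $D$ is Eulerian, and $w(D)=0$ otherwise. For monomials $g_u=\prod_vx_v^{m_{uv}}\in B_u$, where $u\in[n]$, put
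\[
\langle g_1,\dots,g_n\rangle=w(D),
\]
where $D$ has $m_{uv}$ arcs from $u$ to $v$. Extend this multilinearly to polynomials $g_u\in B_u$, and then term by term to series $g_u\in B_u[[t]]$, with values in $\C[[t]]$.
\end{definition}

All logarithms below are formal logarithms of series with constant term $1$.

\begin{lemma}
\label{L:linear}
Let $A=(a_{uv})$ be a complex $n\times n$ matrix with zero diagonal, and let $\ell_u=\sum_va_{uv}x_v$. Then
\[
-\log\det(I-tA)=\Bigl\langle\frac1{1-t\ell_1},\dots,\frac1{1-t\ell_n}\Bigr\rangle .
\]
\end{lemma}

\begin{proof}
The left side is
\[
\sum_{s\ge1}\frac{t^s}{s}\tr(A^s)=\sum_{s\ge1}\frac{t^s}{s}\sum_{v_1,\dots,v_s}a_{v_1v_2}a_{v_2v_3}\cdots a_{v_sv_1}.
\]
Group the sequences $(v_1,\dots,v_s)$ by the Eulerian digraph $D$ formed by their $s$ steps; sequences with a loop contribute nothing. Let $m_{uv}$ be the arc multiplicities of $D$. Each Euler circuit of $D$ gives $s$ tours, and each sequence comes from $\prod_{u,v}m_{uv}!$ tours. By Theorem \ref{T:BEST} there are $w(D)\prod_u\deg^+(u)!$ circuits. The sum therefore equals
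\[
\sum_Dw(D)\prod_{u=1}^n\Bigl(\deg^+(u)!\prod_{v\ne u}\frac{(ta_{uv})^{m_{uv}}}{m_{uv}!}\Bigr).
\]
By the multinomial theorem, the factor indexed by $u$ is the coefficient of $\prod_vx_v^{m_{uv}}$ in $\sum_{j\ge0}(t\ell_u)^j$.
\end{proof}

\section{Monic forms and linear factors}

We begin with two textbook consequences of Theorem \ref{T:res}. Both are polynomial identities, so they also hold for forms with coefficients in $\C[t]$.

\begin{lemma}
\label{L:mult}
The resultant of $n$ linear forms is the determinant of their coefficient matrix, and $\Res$ is multiplicative in each argument.
\end{lemma}

\begin{proof}
The determinant has the three properties that characterize $\Res$. For multiplicativity, say in the first argument, regard all coefficients as variables. Then $\Res(F'F'',F_2,\dots,F_n)$ vanishes exactly where one of the irreducible polynomials $P=\Res(F',F_2,\dots,F_n)$ and $Q=\Res(F'',F_2,\dots,F_n)$ does. By the Nullstellensatz it equals $cP^aQ^b$ for a constant $c$. Comparing degrees in the coefficients of $F'$ and of $F''$ gives $a=b=1$, and evaluating at powers of the variables gives $c=1$.
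\end{proof}

\begin{definition}
A \emph{$v$-monic form} of degree $m\ge1$ is a polynomial
\[
F=x_v^m+tg_1x_v^{m-1}+\dots+t^mg_m,
\]
where $g_j\in B_v$ is a form of degree $j$, possibly zero. Its \emph{logarithmic derivative} is
\[
\delta_vF=\frac{\partial F/\partial x_v}{F}\bigg|_{x_v=1}\in B_v[[t]].
\]
\end{definition}

Products of $v$-monic forms are $v$-monic, and $\delta_v(F'F'')=\delta_vF'+\delta_vF''$. The linear $v$-monic forms are $x_v-t\ell$ with $\ell\in B_v$ a linear form. They include $x_v$ itself, and $\delta_v(x_v-t\ell)=1/(1-t\ell)$.

A form in three or more variables rarely has linear factors, but the following substitute is enough. Its inductive step is the device of \cite{Shp}.

\begin{lemma}
\label{L:split}
Let $F$ be $v$-monic of degree $m$, and let $N\ge1$. There are linear $v$-monic forms $L_1,\dots,L_q$, with $q\ge m$, such that
\[
x_v^{q-m}F\equiv L_1\cdots L_q\pmod{t^N}.
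\]
\end{lemma}

\begin{proof}
We show by induction on $N$ that $\bar F=1+tg_1+\dots+t^mg_m$ is congruent modulo $t^N$ to a product $P$ of factors $1-t\ell$, with each $\ell\in B_v$ a linear form. For $N=1$ take $P=1$. Suppose that $P$ works for $N$. In both $P$ and $\bar F$ the coefficient of $t^N$ is a form of degree $N$, so $P-\bar F\equiv t^Nh\pmod{t^{N+1}}$ for a form $h\in B_v$ of degree $N$. We can write $h=\sum_i\ell_i^N$ with linear forms $\ell_i\in B_v$: apply the inclusion-exclusion identity
\[
N!\,y_1\cdots y_N=\sum_{S\subseteq[N]}(-1)^{N-|S|}\Bigl(\sum_{j\in S}y_j\Bigr)^N
\]
to each monomial of $h$, and absorb the scalars by taking $N$-th roots. Then
\[
P\prod_i\prod_{\omega^N=1}(1-t\omega\ell_i)=P\prod_i(1-t^N\ell_i^N)\equiv P-t^Nh\equiv\bar F\pmod{t^{N+1}},
\]
which completes the induction.

Now pad $P$ with factors having $\ell=0$ until it has $q\ge m$ factors. Multiplying the coefficient of each $t^j$ by $x_v^{q-j}$ turns $\bar F$ into $x_v^{q-m}F$, and turns $P$ into a product of $q$ forms $x_v-t\ell$.
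\end{proof}

\begin{theorem}
\label{T:log}
If $F_v$ is a $v$-monic form for each $v\in[n]$, then
\[
-\log\Res(F_1,\dots,F_n)=\langle\delta_1F_1,\dots,\delta_nF_n\rangle .
\]
\end{theorem}

\begin{proof}
The resultant is $1$ at $t=0$, so its logarithm is defined. Let $\Delta(F_1,\dots,F_n)\in\C[[t]]$ be the difference of the two sides. It has three properties.
\begin{enumerate}
\item[(a)] It vanishes when all the $F_v$ are linear, by Lemmas \ref{L:linear} and \ref{L:mult}.
\item[(b)] In each argument it turns products into sums, by Lemma \ref{L:mult} and the product rule for $\delta_v$.
\item[(c)] Modulo $t^N$ it is unchanged when $F_v$ is replaced by a $v$-monic form of the same degree that is congruent to $F_v$ modulo $t^N$. Indeed $\Res$, $\log$, $\delta_v$ and the bracket all respect such congruences.
\end{enumerate}
Fix all arguments but the $v$-th, and suppose that the resulting function $\Delta(F)$ vanishes on linear $v$-monic forms. For any $v$-monic $F$ and any $N$, Lemma \ref{L:split} together with (b) and (c) gives
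\[
\Delta(F)=\Delta(x_v^{q-m}F)\equiv\Delta(L_1\cdots L_q)=0\pmod{t^N}.
\]
Hence $\Delta(F)=0$. Starting from (a), we may therefore drop the assumption of linearity on $F_1$, then on $F_2$, and so on up to $F_n$.
\end{proof}

\section{Veblen hypergraphs and the codegree formula}

The following definitions are those of \cite{Cla}, in our notation. A \emph{multi-hypergraph} is a finite nonempty multiset of $k$-sets, called edges, whose union is its vertex set. Copies of an edge are not distinguished, and an automorphism is a permutation of the vertices that preserves edge multiplicities. A multi-hypergraph is \emph{Veblen} if all its degrees are divisible by $k$.

\begin{definition}
A \emph{rooting} $R$ of a multi-hypergraph $G$ assigns to each vertex $v$ an ordered list $R_v$ of edges containing $v$, so that the entries of all the lists together form the multiset $E(G)$. The digraph $D_R$ has, for each entry $e$ of each $R_v$, one arc from $v$ to every other vertex of $e$. The \emph{associated coefficient} of a connected Veblen hypergraph $G$ is
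\[
C_G=\sum_Rw(D_R)=\sum_{R:\,D_R\text{ Eulerian}}\frac{\tau_{D_R}}{\prod_{v\in V(D_R)}\deg^-(v)},
\]
where $R$ runs over the rootings of $G$. For a Veblen hypergraph $H$ with components $G_1,\dots,G_{c(H)}$, put $C_H=\prod_iC_{G_i}$.
\end{definition}

In \cite{Cla} a rooting is written as a single sequence of rooted edges with nondecreasing roots. That sequence is the concatenation of our lists.

\begin{definition}
The \emph{flattening} $\underline G$ keeps one copy of each edge of $G$. For a Veblen hypergraph $H$ with components $G_1,\dots,G_{c(H)}$, put
\[
(\#H\subseteq\cH)=\frac1{|\Aut(H)|}\prod_i|\Aut(\underline{G_i})|\cdot|\{S\subseteq\cH:S\cong\underline{G_i}\}|.
\]
Let $\cV_d^*(\cH)$ be the set of isomorphism classes of Veblen hypergraphs with $d$ edges for which this number is nonzero, that is, in which the flattening of each component is isomorphic to a subgraph of $\cH$.
\end{definition}

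For connected $G$, the product $|\Aut(\underline G)|\cdot|\{S\subseteq\cH:S\cong\underline G\}|$ counts the injections $V(G)\to[n]$ that send edges to edges of $\cH$. Two of them carry $G$ to the same multi-hypergraph exactly when they differ by an automorphism of $G$. Thus $(\#G\subseteq\cH)$ is the number of multisets of edges of $\cH$ that are isomorphic to $G$.

\begin{lemma}
\label{L:conn}
With $G$ running over the isomorphism classes of connected Veblen hypergraphs,
\[
-\log\sum_{d\ge0}\phi_d(\cH)z^d=(k-1)^n\sum_GC_G\,(\#G\subseteq\cH)\,z^{|E(G)|}.
\]
\end{lemma}

\begin{proof}
Put $z=t^{k-1}$. The form $F_v=x_v^{k-1}-zf_v$ is $v$-monic, and
\[
\delta_vF_v=\frac{k-1}{1-zf_v}=(k-1)\sum_{j\ge0}z^jf_v^j .
\]
Expanding $f_v^j$ gives one monomial for each list $R_v$ of $j$ edges of $\cH$ containing $v$. So \eqref{E:char} and Theorem \ref{T:log} yield
\[
-\log\sum_{d\ge0}\phi_d(\cH)z^d=(k-1)^n\sum_{R=(R_1,\dots,R_n)}w(D_R)\,z^{|R_1|+\dots+|R_n|}.
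\]
The tuple of empty lists has weight zero. Every other $R$ is a rooting of exactly one multiset $G$ of edges of $\cH$, and every rooting of every such multiset occurs once. If $w(D_R)\ne0$, then $G$ is connected and
\[
(k-1)|R_v|=\deg^+(v)=\deg^-(v)=\deg_G(v)-|R_v|
\]
for each $v$, so $G$ is Veblen. Summing over the rootings of a given connected Veblen $G$ gives $C_Gz^{|E(G)|}$, and each isomorphism class occurs $(\#G\subseteq\cH)$ times.
\end{proof}

It remains to exponentiate.

\begin{theorem}
\label{T:main}
(\cite{Cla}) For every $k\ge2$, every $k$-graph $\cH$ on $n$ vertices and every $d\ge1$,
\[
\phi_d(\cH)=\sum_{H\in\cV_d^*(\cH)}\bigl(-(k-1)^n\bigr)^{c(H)}C_H\,(\#H\subseteq\cH).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L:conn},
\[
\sum_{d\ge0}\phi_d(\cH)z^d=\prod_G\ \sum_{\mu\ge0}\frac1{\mu!}\Bigl(-(k-1)^nC_G\,(\#G\subseteq\cH)\,z^{|E(G)|}\Bigr)^{\mu}.
\]
A nonconstant term of the expanded product chooses a multiplicity $\mu_G$ for each class $G$, with finitely many of them nonzero. This is the same as choosing the isomorphism class of a Veblen hypergraph $H$, namely the one with $\mu_G$ components isomorphic to $G$. An automorphism of $H$ permutes isomorphic components and maps each one isomorphically onto its image, so $|\Aut(H)|=\prod_G\mu_G!\,|\Aut(G)|^{\mu_G}$. Hence
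\[
\prod_G\frac{(\#G\subseteq\cH)^{\mu_G}}{\mu_G!}=(\#H\subseteq\cH),
\]
and the term equals $(-(k-1)^n)^{c(H)}C_H\,(\#H\subseteq\cH)\,z^{|E(H)|}$. Comparing coefficients of $z^d$ finishes the proof.
\end{proof}

\begin{remark}
Different components of $H$ may overlap when they are placed in $\cH$, and these terms are needed. For example, let $k=2$ and let $\cH$ be a single edge, with characteristic polynomial $\lambda^2-1$. For $d=4$ the quadruple edge contributes $-\frac12$, and the disjoint union of two double edges contributes $+\frac12$. The total is $\phi_4(\cH)=0$.
\end{remark}

\end{document}
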